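\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Median eigenvalues of graphs of maximum degree $m^2+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that, whenever $d-2$ is a large perfect square, the median eigenvalues of a connected graph of maximum degree at most $d$ are at most $\sqrt{d-2}$, unless it is the incidence graph of a projective plane of order $d-1$. With the same exception, they are at least $-\sqrt{d-2}$, provided that no vertex has $d-O(\sqrt d)$ edges that each lie in exactly one triangle. For non-bipartite graphs without a restriction on the average degree, these bounds were known only for $d=3$.
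\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices with adjacency eigenvalues $\la_1 \ge \dots \ge \la_n$. Its \emph{median eigenvalues} are $\la_h$ and $\la_l$ for $h = \lfloor (n+1)/2 \rfloor$ and $l = \lceil (n+1)/2 \rceil$. In the H\"uckel model they give the energies of the highest occupied and the lowest unoccupied molecular orbitals, and this led Fowler and Pisanski \cite{FP10} to ask how large they can be in a graph of small maximum degree.

For maximum degree $3$ the answer is known. Extending a theorem of Mohar \cite{M16} on bipartite graphs, Acharya, Jeter and Jiang \cite{AJJ25} proved that the Heawood graph is the only connected subcubic graph with a median eigenvalue outside $[-1,1]$.

For maximum degree $d$, the role of the Heawood graph is played by the incidence graphs of projective planes of order $d-1$, whose median eigenvalues are $\pm\sqrt{d-1}$. Mohar \cite{M15} conjectured that no graph of maximum degree $d$ has a median eigenvalue of larger absolute value. Acharya, Jiang and Zhang \cite{AJZ26} proved $\la_h \le \sqrt{d-1}$ for every $d \ge 3$, and they proved $\la_l \ge -\sqrt{d-1}$ for triangle-free graphs, for square $d-1$, and for $d \ge 75$.

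The theorem of \cite{AJJ25} suggests that much more is true: once the projective planes are excluded, the bound should drop from $\sqrt{d-1}$ to $\sqrt{d-2}$. Mohar and Tayfeh-Rezaie \cite{MT15} established this for \emph{bipartite} graphs. For general graphs it is conjectured in \cite{AJZ26} when $d=4$. Chen, Wang and Zhang \cite{CWZ26} obtained $\la_h \le \sqrt{d-2}$, and also $\la_l \ge -\sqrt{d-2}$ in the absence of triangles, when the average degree is at most $(d-2)(d^2-2d+2)/(d^2-3d+5)$. This quantity is less than $d-1$, so their result does not reach the graphs that resemble a projective plane of order $d-1$.

We prove the upper bound for all graphs and infinitely many degrees.

\begin{theorem} \label{thm:upper}
  Let $d-2$ be a sufficiently large perfect square. If $G$ is a connected graph of maximum degree at most $d$ that is not the incidence graph of a projective plane of order $d-1$, then its median eigenvalues are at most $\sqrt{d-2}$.
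\end{theorem}

The lower bound holds as soon as one local configuration is absent. Say that a vertex is \emph{$K$-friendly} if at least $d - K\sqrt d$ of its edges lie in exactly one triangle each. Triangle-free graphs have no such vertex when $d > K^2$.

\begin{theorem} \label{thm:lower}
  There is an absolute constant $K$ such that, if $d$ and $G$ are as in Theorem~\ref{thm:upper} and $G$ has no $K$-friendly vertex, then the median eigenvalues of $G$ lie in $[-\sqrt{d-2}, \sqrt{d-2}]$.
\end{theorem}

As in \cite{AJJ25, M16}, the bounds persist for a positive fraction of the spectrum.

\begin{theorem} \label{thm:fraction}
  Let $d$ and $G$ be as in Theorem~\ref{thm:upper}, and let $n$ be the order of $G$. Then $\la_i \le \sqrt{d-2}$ for every $i \ge (\frac12 - d^{-3})(n+1)$. If $G$ has no $K$-friendly vertex, then also $\la_i \ge -\sqrt{d-2}$ for every $i \le (\frac12 + d^{-3})(n+1)$.
\end{theorem}

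\begin{remark}
  The bounds are attained whenever $d-2$ is also a prime power, by the incidence graph of a projective plane of order $d-2$. Our results fall short of a complete analogue of \cite{AJJ25} in two respects: $d-2$ has to be a large square, and the lower bound remains open for graphs with a friendly vertex. We return to both points in Section~\ref{sec:remarks}.
\end{remark}

\section{Proof ideas}

Throughout, $m$ is a sufficiently large integer, and
\[
  q = m^2+1, \qquad d = q+1, \qquad s = \sqrt q, \qquad p = d^2 - q = q^2+q+1.
\]
The constants in $O(\cdot)$ are absolute, and $o(1)$ refers to $m \to \infty$. The graph $G$ has $n$ vertices, adjacency matrix $A$, and degrees $d_u \le d$. To treat both bounds at once, we fix $B \in \{A, -A\}$. Following \cite{AJJ25}, we call the number $t$ of eigenvalues of $B$ greater than $m$ the \emph{tail}. Our goal is to show that $t < n/2$.

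The central object is the integer matrix
\[
  W = A^2 - qI = \nu(B), \qquad\text{where } \nu(x) = x^2 - q.
\]
Its off-diagonal entries count common neighbors, its diagonal entries lie in $[-q,1]$, and its row sums are at most $p$. For the incidence graph of a projective plane of order $q$, the matrix $W$ consists of two all-ones blocks, and the eigenvalues of $B$ are $\pm d$ and $\pm s$. We measure how far $G$ is from this picture.

\begin{definition}[Defect]
  Partition $[-d,d]$ into $F = [-2s, m]$, $M = \{x \colon d/2 < |x| \le d\}$, and the rest $R$. Set
  \[
    \omega(x) = \begin{cases}
      (x+s)^2 & \text{if } x \in F;\\
      \min(\nu(x)^2, |\nu(x)|) & \text{if } x \in R;\\
      d^2 - x^2 & \text{if } x \in M.
    \end{cases}
  \]
  The \emph{defect} of a vertex $u$ is
  \[
    f_u = \omega(B)_{uu} + (d - d_u) + \frac1p \sum_w W_{uw}(W_{uw}-1),
  \]
  a sum of three nonnegative terms, and the \emph{total defect} is $\Psi = \sum_u f_u$.
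\end{definition}

The first step shows that a long tail forces a very small defect. Besides the first four spectral moments, it uses the fact that the nonzero eigenvalues of $B - mI$ have an integer product. This kind of integrality was brought to median eigenvalues in \cite[Theorem~1.3]{AJZ26}, and quartic polynomials tuned to projective planes appear in \cite{AJZ26, DHK14}. We merge the two into one auxiliary function, in the manner of Smyth \cite{S84}.

\begin{lemma} \label{lem:tail}
  With $H = 4sm + 4\log(s+m)$ and $\beta = 2m/(d(d+s))$, we have
  \[
    \frac{\Psi}{50} \le H\left(\frac n2 - t\right) - \beta \tr B^3 + O\left(\frac{n \log d}{d^2}\right).
  \]
\end{lemma}

The error term amounts to $O(\log d)$ for every $d^2$ vertices. The second step shows that so small a defect is impossible unless an entire component is a projective plane.

\begin{lemma} \label{lem:rigid}
  If $\Psi \le n d^{-1.95}$, then some connected component of $G$ is the incidence graph of a projective plane of order $q$.
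\end{lemma}

For $B = A$ the term $-\beta \tr B^3$ is at most $0$. For $B = -A$ it works against us, and the third step absorbs it into the defect.

\begin{lemma} \label{lem:triangle}
  For every $K > 0$, if $G$ has no $K$-friendly vertex, then $\tr A^3 = O\big((d + d^{3/2}/K)\Psi\big)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:lower} assuming Lemmas~\ref{lem:tail} to~\ref{lem:triangle}]
  Since $\beta \le 2d^{-3/2}$, Lemma~\ref{lem:triangle} provides an absolute constant $K$ such that, for large $d$, every graph with no $K$-friendly vertex has $\beta \tr A^3 \le \Psi/100$. Suppose that either $B = A$, or $B = -A$ and $G$ has no $K$-friendly vertex. In both cases $-\beta \tr B^3 \le \Psi/100$.

  As $G$ is connected and is not the incidence graph of a projective plane of order $q$, Lemma~\ref{lem:rigid} gives $\Psi > nd^{-1.95}$. Lemma~\ref{lem:tail} now yields
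  \begin{equation} \label{eq:main}
    H\left(\frac n2 - t\right) \ge \frac{nd^{-1.95}}{100} - O\left(\frac{n\log d}{d^2}\right) \ge \frac{nd^{-1.95}}{200}.
  \end{equation}
  Hence $t < n/2 \le h$. This says that $\la_h \le m$ when $B = A$, and that $\la_l \ge -m$ when $B = -A$.
\end{proof}

We prove Lemma~\ref{lem:tail} in Section~\ref{sec:tail}. Section~\ref{sec:tools} translates the defect into estimates on individual matrix entries, from which we derive Lemmas~\ref{lem:rigid} and~\ref{lem:triangle} in Sections~\ref{sec:rigid} and~\ref{sec:triangle}. Section~\ref{sec:fraction} contains the proof of Theorem~\ref{thm:fraction}.

\section{Tails and defects} \label{sec:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
  Sums over $\la$ run over the eigenvalues of $B$, all of which lie in $[-d,d]$. Put $\delta = \sum_u (d - d_u)$ and $Q = \sum_{u,w} W_{uw}(W_{uw}-1)$, so that $\Psi = \sum_\la \omega(\la) + \delta + Q/p$.

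  Define $\phi(x) = (x+m)^2 - 2\log|x-m|$ for $x \ne m$, and $\phi(m) = 4m^2$. Up to sign, $\prod_{\la \ne m}(\la - m)$ is a nonzero coefficient of the characteristic polynomial of the integer matrix $B - mI$, so its absolute value is at least $1$. Therefore
  \[
    \sum_\la \phi(\la) \le \tr (B+mI)^2 = nd - \delta + nm^2.
  \]
  For $x \neq m$ we have $\phi'(x) = 2\nu(x)/(x-m)$, which vanishes at $\pm s$. Since $(s-m)(s+m) = 1$, we also have $\phi(s) + \phi(-s) = 2(q+m^2)$ and $\phi(s) - \phi(-s) = H$. Set $\gamma(x) = \phi(x) - \phi(s)$ for $x > m$, and $\gamma(x) = \phi(x) - \phi(-s)$ for $x \le m$. Then
  \[
    \sum_\la \gamma(\la) \le n - \delta + H(n/2 - t).
  \]
  The entries of $W$ sum to $\sum_u d_u^2 - qn$, which lies between $np - 2d\delta$ and $np$. Hence
  \begin{equation} \label{eq:fourth}
    np - 2d\delta + Q \le \sum_\la \nu(\la)^2 \le np + Q.
  \end{equation}
  Moreover $\sum_\la (\la+s)\nu(\la) = \tr B^3 + s(n-\delta)$. Let $\alpha = (1-\beta s)/p$ and
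  \[
    \psi(x) = \gamma(x) - \alpha\nu(x)^2 - \beta(x+s)\nu(x).
  \]
  Since $\alpha p + \beta s = 1$ and $2d\alpha + \beta s = O(1/d)$, the relations above combine to give
  \begin{equation} \label{eq:psi}
    \sum_\la \psi(\la) + \frac\delta2 + \frac{Q}{2p} \le H(n/2-t) - \beta\tr B^3.
  \end{equation}

  It remains to compare $\psi$ with $\omega$.
  \begin{enumerate}
    \item[(1)] Suppose $x \in F$. If $x < m$, then
    \[
      \gamma(x) = \int_{-s}^x 2(y+s)\,\frac{s-y}{m-y}\,dy \ge (x+s)^2,
    \]
    because the fraction is at least $1$. Also $\gamma(m) = (m+s)^2 - 2 + 2\log(s+m) \ge (m+s)^2$. As $|\nu| \le 3s|x+s|$ on $F$, we get $\psi \ge (1 - 9q\alpha - 3s\beta)\,\omega \ge \omega/2$.

    \item[(2)] Suppose $m < x \le 2s$, and put $z = (x-s)(s+m) > -1$. Then $|\nu| \le 2|z|$, and
    \[
      \gamma(x) = (x-s)^2 + 2z - 2\log(1+z) \ge \tfrac12\min(z^2, |z|) \ge \omega/8.
    \]
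    The other two terms of $\psi$ are $O(|\nu|/d)$, which is at most $\omega/16 + O(d^{-2})$. Thus $\psi \ge \omega/16 - O(d^{-2})$.

    \item[(3)] Suppose $x = \pm y$ with $2s < y \le d$. Then $\gamma(x) \ge \nu \pm 2m(y-s) - 4\log d$. Using $y - s = \nu/(y+s)$, $\alpha p + \beta s = 1$ and $\beta d = 2m/(d+s)$, we obtain
    \[
      \frac{\psi + 4\log d}{\nu} \ge \alpha(d^2-y^2) \pm (d-y)\left(\frac{2m}{(y+s)(d+s)} + \beta\right) \ge (d-y)\left(\alpha d - \frac{2}{3d} - \beta\right) \ge \frac{d-y}{4d}.
    \]
    If $y \le d/2$, then $\omega = \nu \ge 3q$, and so $\psi \ge \omega/16$. If $y > d/2$, then $\nu \ge d^2/5$, and so $\psi \ge \omega/40 - 4\log d$.
  \end{enumerate}

  By \eqref{eq:fourth}, at most $25(np+Q)/d^4 \le 25(n+\Psi)/d^2$ eigenvalues lie in $M$. The left side of \eqref{eq:psi} is therefore at least $\Psi/40 - O((n+\Psi)d^{-2}\log d)$, and the lemma follows.
\end{proof}

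\section{Common tools} \label{sec:tools}

Let $P_F, P_R, P_M$ be the spectral projections of $B$ for the sets $F, R, M$, and write $W = W^F + W^R + W^M$, where $W^F = P_FW$ and so on. The matrix $W^M$ is positive semidefinite, so there are vectors $g_u$ with $W^M_{uw} = \langle g_u, g_w \rangle$. We denote the standard basis vectors by $e_u$.

\begin{proposition} \label{prop:tools}
  For all vertices $u$ and $w$, not necessarily distinct,
  \begin{enumerate}
    \item[(a)] $\|W^F e_u\|^2 \le 9df_u$;
    \item[(b)] $|W^R_{uw}| \le \sqrt{f_u}\,(1 + \sqrt{f_w})$;
    \item[(c)] $\|g_u\|^2 \le 1 + f_u$;
    \item[(d)] $|(P_F - \frac12 I)_{uw}| \le 2\sqrt{1+f_u}/s$.
  \end{enumerate}
  Moreover,
  \begin{equation} \label{eq:smooth}
    \sum_{u,w} (A^2)_{uw}\|g_u - g_w\|^2 \le 2d^2\Psi.
  \end{equation}
\end{proposition}

\begin{proof}
  Part (a) holds because $\nu^2 \le 9q\omega$ on $F$.

  For (b), note that $\nu > -1$ on $R$, and split $W^R$ according to whether $\nu \le 1$ or $\nu > 1$. Row $u$ of the first part has norm at most $\sqrt{f_u}$. The second part is positive semidefinite and its diagonal is bounded by the defects, so its $(u,w)$ entry is at most $\sqrt{f_uf_w}$ in absolute value.

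  On $M$ we have $p\nu = \nu^2 + \nu\omega \le \nu^2 + p\omega$, and thus $p\|g_u\|^2 \le (W^2)_{uu} + p\,\omega(B)_{uu}$. Since $(W^2)_{uu} \le p + \sum_w W_{uw}(W_{uw}-1)$, part (c) follows.

  For (d), write $P_F - \frac12 I = (r(B) - B)/(2s)$, where $r(x) = x+s$ on $F$ and $r(x) = x-s$ elsewhere. We have $r^2 = \omega$ on $F$, $r^2 \le 3|\nu| \le 3(1+\omega)$ on $R$, and $r^2 \le 3\nu$ on $M$. By (c),
  \[
    r(B)_{uw}^2 \le (r(B)^2)_{uu} \le 3 + 3f_u + 3\|g_u\|^2 \le 6(1+f_u).
  \]
  Together with $|B_{uw}| \le 1$, this gives (d).

  Finally, the row sums of $A^2$ are at most $d^2$, so the left side of \eqref{eq:smooth} is at most $2\tr((d^2I - A^2)W^M) \le 2p\Psi$.
\end{proof}

\section{Graphs of small defect} \label{sec:rigid}

The idea is to compare two nearby rows of $W$. On the relevant coordinates, their difference is almost unchanged by $P_F$. On the other hand it is a sparse vector, and by Proposition~\ref{prop:tools}(d) the projection $P_F$ roughly halves the entries of a sparse vector. So the two rows have to be equal.

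\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
  Put $L = d^{0.05}$ and $\eps_{uw} = f_u + f_w + \|g_u - g_w\|^2$. By \eqref{eq:smooth}, the quantities
  \[
    d^2 f_u + d\sum_{z \sim u} f_z + \sum_w (A^2)_{uw}\,\eps_{uw}
  \]
  sum over $u$ to at most $6d^2\Psi \le 6Ln$. Fix a vertex $u$ for which this quantity is at most $6L$.

  The vertex $u$ and its neighbors have defect less than $1$, and hence degree $d$. So $We_u$ is a nonnegative integer vector whose entries sum to $p$. Let $Z$ be its support. Then
  \begin{equation} \label{eq:Z}
    |Z| \ge p - pf_u \ge p - 6L \qquad\text{and}\qquad \sum_{w \in Z} \eps_{uw} \le 6L.
  \end{equation}
  In particular $f_z \le 6L$ for every $z \in Z$. Let $S = \{w \in Z \colon We_w = We_u\}$ and $D = Z \setminus S$.

  \begin{claim} \label{claim:few}
    $|D| \le 6d^{0.6}$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:few}]
    By \eqref{eq:Z}, it suffices to show that every $w \in Z$ with $\eps_{uw} \le d^{-0.55}$ lies in $S$. Consider the integer vector $y = W(e_w - e_u)$. Its entries sum to at most $0$, and its negative entries all lie in $Z$. Hence
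    \begin{equation} \label{eq:l1}
      \|y\|_1 \le 2\sum_{z \in Z}|y_z|.
    \end{equation}
    Let $y' = P_Fy = W^F(e_w - e_u)$. For $z \in Z$, parts (b) and (c) of Proposition~\ref{prop:tools} give
    \begin{equation} \label{eq:close}
      |y_z - y'_z| \le |W^R_{wz}| + |W^R_{uz}| + \|g_w - g_u\|\,\|g_z\| = O(\sqrt{\eps_{uw}L}) = o(1).
    \end{equation}
    As $y_z$ is an integer, it follows that $|y_z| \le 4(y'_z)^2$ for $z \in Z$. By \eqref{eq:l1} and part (a),
    \[
      \|y\|_1 \le 8\|y'\|^2 = O(d\eps_{uw}) = O(d^{0.45}).
    \]
    Part (d) now shows that, for $z \in Z$,
    \[
      |y'_z - y_z/2| \le \frac{2\sqrt{1+6L}}{s}\,\|y\|_1 = O(d^{-0.025}).
    \]
    Comparing this with \eqref{eq:close}, we find $y_z = o(1)$, that is, $y_z = 0$ for every $z \in Z$. Thus $y = 0$ by \eqref{eq:l1}.
  \end{proof}

  Consequently $|S| \ge p - 7d^{0.6} > q^2$. If $W_{uz} \ge 2$ for some $z$, then $W_{wz} \ge 2$ for all $w \in S$, and row $z$ of $W$ sums to at least $2|S| - q > p$, which is impossible. Therefore $|Z| = p$, and $We_w$ is the indicator vector of $Z$ for every $w \in S$. Let $Z'$ be the set of vertices with a neighbor in $S$; for now it may intersect $Z$.

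  \begin{claim} \label{claim:closed}
    Every vertex of $Z$ has $d$ neighbors in $Z'$, and every vertex of $Z'$ has $d$ neighbors in $Z$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:closed}]
    For $w \in S$, row $w$ of $W$ sums to $p$ and is supported on $Z$. So $w$ and its neighbors have degree $d$, and every walk of length $2$ from $w$ ends in $Z$. This settles the vertices of $S$ and the second assertion. A vertex $a \in D$ has exactly one common neighbor with each vertex of $S$, and every neighbor of $a$ has at most $q$ neighbors in $S$. Since $|S| > q^2$, more than $q$ neighbors of $a$ lie in $Z'$.
  \end{proof}

  Thus $Z \cup Z'$ is a connected component of $G$, and $|Z'| = p$. The submatrix $X = A[Z, Z']$ has all row and column sums equal to $d$. With $J$ the all-ones matrix, set
  \[
    E = XX^\top - qI - J \qquad\text{and}\qquad E' = X^\top X - qI - J.
  \]
  These symmetric integer matrices have the same spectrum, and $XE' = EX$.

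  \begin{claim} \label{claim:plane}
    $E = E' = 0$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:plane}]
    The matrix $E = W[Z,Z] - J$ vanishes outside $D \times D$, its entries are at least $-1$, and its rows sum to $0$. Each row therefore has $\ell_1$-norm at most $2|D|$, and
    \[
      \tr (E')^2 = \tr E^2 \le 4|D|^3 = O(d^{1.8}).
    \]
    Suppose that $E'_{zb} \ne 0$. For every neighbor $w \in S$ of $z$ we have $(XE')_{wb} = (EX)_{wb} = 0$, so $w$ has a neighbor $z_w \ne z$ with $E'_{z_wb} \ne 0$. The vertices $z_w$ are distinct, because two vertices of $S$ have only one common neighbor. Hence every nonzero column of $E'$ has at least $d - |D|$ nonzero entries. By symmetry there are then at least $d - |D|$ nonzero columns, and $\tr (E')^2 \ge (d-|D|)^2$, a contradiction.
  \end{proof}

  By Claim~\ref{claim:plane}, $X$ is the incidence matrix of a projective plane of order $q$, and it remains to see that $Z$ and $Z'$ are disjoint. All neighbors of a vertex in $Z \cap Z'$ lie in $Z \cap Z'$, so otherwise $Z = Z'$. We then argue as in the usual proof of the friendship theorem \cite{ERS66}: $X$ is symmetric with $X^2 = qI + J$, so $0 = \tr X = d + ks$ for an integer $k$. This is impossible because $s$ is irrational.
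\end{proof}

\section{Triangles} \label{sec:triangle}

The edge $uw$ lies in $W_{uw}$ triangles. We show that around a vertex of small defect these numbers are nearly constant, so that they are mostly $0$ or mostly $1$.

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
  Put $T_u = (A^3)_{uu} = \sum_{w \sim u} W_{uw}$ and
  \[
    f'_u = f_u + \frac1d\sum_{w \sim u} f_w + \frac1{d^2}\sum_{w, z \sim u}\|g_w - g_z\|^2.
  \]
  By \eqref{eq:smooth}, $\sum_u f'_u \le 4\Psi$, so it suffices to prove $T_u = O((d + d^{3/2}/K)f'_u)$ for every $u$. Parts (a) to (c) of Proposition~\ref{prop:tools} give
  \begin{equation} \label{eq:crude}
    T_u \le 3d\sqrt{f_u} + \sum_{w \sim u}\left(\sqrt{f_u}\,(1+\sqrt{f_w}) + \sqrt{(1+f_u)(1+f_w)}\right) = O(d(1+f'_u)).
  \end{equation}
  We may therefore assume that $f'_u < 1/10$, and in particular that $d_u = d$.

  Let $\bar g$ be the average of $g_w$ over the neighbors $w$ of $u$, and let $c = \langle g_u, \bar g\rangle$. Part (c) gives $c \le 1 + f'_u/2 < 3/2$. Since $\sum_{w \sim u}\|g_w - \bar g\|^2 \le df'_u/2$ and $W_{uw} - c = W^F_{uw} + W^R_{uw} + \langle g_u, g_w - \bar g\rangle$, parts (a) to (c) also give
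  \begin{equation} \label{eq:variance}
    \sum_{w \sim u}(W_{uw} - c)^2 = O(df'_u).
  \end{equation}
  \begin{enumerate}
    \item[(1)] If $c \le 1/2$, then $W_{uw} \le 4(W_{uw}-c)^2$ for every $w \sim u$, because $W_{uw}$ is a nonnegative integer. So $T_u = O(df'_u)$.
    \item[(2)] Suppose $c > 1/2$. Since $u$ is not $K$-friendly, more than $K\sqrt d$ neighbors $w$ have $W_{uw} \ne 1$, and each contributes at least $1/4$ to \eqref{eq:variance}. Thus $K\sqrt d = O(df'_u)$, and \eqref{eq:crude} gives $T_u = O(d) = O(d^{3/2}f'_u/K)$. \qedhere
  \end{enumerate}
\end{proof}

\section{Positive fraction} \label{sec:fraction}

The estimate \eqref{eq:main} is already linear in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:fraction}]
  Since $H \le 5d$, the inequality \eqref{eq:main} gives $n/2 - t \ge nd^{-2.95}/1000 \ge nd^{-3}$ for large $d$, and so $t < (\frac12 - d^{-3})(n+1)$. With $B = A$, every $i \ge (\frac12 - d^{-3})(n+1)$ exceeds $t$, and so $\la_i \le m$. If $G$ has no $K$-friendly vertex, we may also take $B = -A$. Then every $i \le (\frac12 + d^{-3})(n+1)$ satisfies $n+1-i > t$, and so $\la_i \ge -m$.
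\end{proof}

\section{Further remarks} \label{sec:remarks}

The assumption that $d-2$ is a square is essential to our proof of Lemma~\ref{lem:tail}, where $B - \sqrt{d-2}\,I$ has to be an integer matrix. For other $d$ the natural substitute is $B^2 - (d-2)I$, but its determinant is also sensitive to the eigenvalues of $B$ near $-\sqrt{d-2}$, over which the tail gives little control.

Graphs with friendly vertices can come very close to violating the lower bound. Suppose that a projective plane of order $q = m^2+1$ has a polarity. The corresponding symmetric incidence matrix has eigenvalue $-s$ with multiplicity $(p-1)/2$, and erasing its diagonal cannot increase any eigenvalue. The resulting polarity graph has $p$ vertices, maximum degree $d$, and at least $(p-1)/2$ eigenvalues below $-\sqrt{d-2}$. One more such eigenvalue would make it a counterexample.

\begin{problem}
  For all sufficiently large $d$, are the incidence graphs of projective planes of order $d-1$ the only connected graphs of maximum degree at most $d$ with a median eigenvalue outside $[-\sqrt{d-2}, \sqrt{d-2}]$?
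\end{problem}

Some restriction on $d$ is needed here: as observed in \cite{AJZ26}, there is a $5$-regular graph on $12$ vertices with median eigenvalues $1$ and $-2$.

\end{document}
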